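# A symplectic case of Artin's conjecture without the exterior square lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved that an irreducible Artin representation into $\mathrm{GSp}_4(\mathbb C)$ with projective image $(\mathbb Z/2)^4\rtimes C_5$ is modular. His proof uses cyclic base change and Kim's exterior square lift from $\mathrm{GL}_4$ to $\mathrm{GL}_6$. We remove the lift. The pole of a Dedekind zeta function gives a square-integrable residue of an Eisenstein series. A wrong Satake parameter would then make a non-unitary principal series of $\mathrm{GL}_2$ unitary.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$. Write $t(\pi_v)$ for the Satake parameter of an unramified representation $\pi_v$, and $\sim$ for conjugacy in a general linear group. "Almost all" means all but finitely many. An irreducible $n$-dimensional Artin representation $\rho$ of $F$ is *modular* if some cuspidal representation $\pi$ of $\mathrm{GL}_n(\mathbb A)$ satisfies $t(\pi_v)\sim\rho(\mathrm{Fr}_v)$ for almost all $v$.

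**Theorem** (Martin [M1]). *Let $L/F$ be a finite Galois extension of number fields, and let $\rho:\mathrm{Gal}(L/F)\to\mathrm{GSp}_4(\mathbb C)$ be irreducible. Suppose its projective image is $\bar G=V\rtimes C_5$, where $V\cong(\mathbb Z/2)^4$ and $C_5$ acts fixed-point-freely. Then $\rho$ is modular.*

### Previous work

Martin follows Langlands' treatment of tetrahedral representations [L3]. The base change theory of Arthur and Clozel [AC] gives a candidate $\pi$ that is correct at the primes split in a certain cyclic quintic extension. The difficulty lies at the inert primes, where base change determines only $t(\pi_v)^5$. Martin overcomes it with Kim's theorem [K2] that $\Lambda^2\pi$ is automorphic on $\mathrm{GL}_6$.

This is the simplest earlier proof that I know. Later work on related four-dimensional representations, by Martin [M2] and in 2026 by Wang [Wa], also relies on Kim's theorem. Calegari [Cal] compares poles of $L$-functions in a similar descent problem, but unconditionally this gives agreement only on a set of primes of density one.

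### What is new

We replace Kim's theorem by the following criterion, which we prove directly. All orthogonal groups in this paper are split.

**Proposition.** *Let $m,n\ge2$. Let $\tau$ and $\sigma$ be unitary cuspidal representations of $\mathrm{GL}_m(\mathbb A)$ and $\mathrm{SO}_{2n}(\mathbb A)$. Let $S$ be a finite set of places, containing the archimedean ones, outside which both are unramified with Satake eigenvalues of absolute value $1$. Suppose that*
$$L^S(s,\tau\times\sigma)=\prod_{v\notin S}\det\bigl(1-q_v^{-s}\,t(\tau_v)\otimes t(\sigma_v)\bigr)^{-1}$$
*is unbounded as $s\to1^+$. If $v\notin S$ and $u,u^{-1}$ are distinct simple eigenvalues of $t(\tau_v)$, then $u$ is an eigenvalue of $t(\sigma_v)$.*

Section 2 deduces the Theorem and is the counterpart of Martin's argument. Sections 3 and 4, about two pages, prove the Proposition and take the place of Kim's 45-page paper.

The simplification lies in what the proof depends on. Kim's theorem needs the converse theorem of Cogdell and Piatetski-Shapiro. It also needs the Langlands–Shahidi theory of the twisted exterior square $L$-functions: local factors at ramified places, functional equations, entireness, and boundedness in vertical strips. None of this is used here.

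Besides [AC] and strong multiplicity one, we use only basic facts about principal series and Eisenstein series, which are already prerequisites for [K2]. Outside the region of absolute convergence, the only $L$-functions we examine are a Dedekind zeta function and five quadratic Hecke $L$-functions, and only at $s=1$.

### Sources of the ideas

Choosing the descent by its central character is Langlands' device [L3]. The induced representation $r$ below appears in [M1]. Kim [K1] used the unitarity of residual representations to exclude poles of $L$-functions; we use the same principle with a known pole to exclude Satake parameters. The local argument is an instance of unitary parabolic reduction, familiar from work on the unitary dual [BM, MT]. We prove the case we need.

## 2. Proof of the Theorem, given the Proposition

We identify Galois characters with Hecke characters, and use three results from [AC, Chapter 3]. In the last two, $E/F$ is cyclic of prime degree and $\delta$ is a nontrivial character of $\mathrm{Gal}(E/F)$.

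* **(A1)** An irreducible Artin representation with nilpotent image is modular (Theorem 7.1).
* **(A2)** A Galois-invariant cuspidal representation $\Pi$ of $\mathrm{GL}_n(\mathbb A_E)$ is the base change of a cuspidal representation $\pi$ of $\mathrm{GL}_n(\mathbb A)$. That is, $t(\Pi_w)\sim t(\pi_v)^{[E_w:F_v]}$ for almost all $w\mid v$. The cuspidal representations with this base change are the twists $\pi\otimes\delta^i$ (Theorem 4.2).
* **(A3)** An irreducible Artin representation of $F$ induced from a character of $E$ is modular (Theorems 4.2 and 6.2).

### Step 1. A five-dimensional representation

Let $\nu$ be the similitude character of $\rho$, and put $\nu_v=\nu(\mathrm{Fr}_v)$. Then
$$\det\rho=\nu^2,\qquad \rho^\vee\otimes\nu\cong\rho,\qquad \nu^{-1}\otimes\Lambda^2\rho=1\oplus r .$$
Here $r$ is the faithful representation of $\bar G$ given by $\mathrm{PGSp}_4(\mathbb C)\cong\mathrm{SO}_5(\mathbb C)$. Let $E/F$ be the cyclic quintic extension with group $\bar G/V$.

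Since $r$ is faithful, $r|_V$ contains a nontrivial character $\lambda$. The group $C_5$ fixes no nontrivial character of $V$. Hence $r|_V$ is the sum of the five distinct conjugates of $\lambda$, and $r=\mathrm{Ind}_E^F\lambda$ is irreducible. By (A3), $r$ corresponds to a unitary cuspidal representation $\tau$ of $\mathrm{GL}_5(\mathbb A)$.

If $g\in\bar G\setminus V$, then $g^5$ lies in $V$ and commutes with $g$, so $g^5=1$. Also $r(g)$ permutes five lines cyclically. Thus
$$g^5=1,\quad\text{and the eigenvalues of } r(g)\text{ are the five fifth roots of unity.}\tag{1}$$

### Step 2. The candidate

The restriction $\rho_E$ is irreducible by Clifford theory, since $5\nmid4$. Its image is a central extension of $V$, hence nilpotent. By (A1) it corresponds to a cuspidal $\Pi$, which is Galois-invariant by strong multiplicity one.

The central character of a descent of $\Pi$ is $\nu^2$ times a power of $\delta$. Twisting by $\delta$ multiplies it by $\delta^4$. So by (A2), exactly one descent $\pi$ has central character $\nu^2$. The representation $\pi^\vee\otimes\nu$ has the same base change and central character, so
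$$\pi^\vee\otimes\nu\cong\pi.\tag{2}$$

From now on $v$ lies outside a sufficiently large finite set $S$. If $v$ splits in $E$, then $t(\pi_v)\sim\rho(\mathrm{Fr}_v)$ by construction.

Suppose $v$ is inert. By (1), $\rho(\mathrm{Fr}_v)^5$ is a scalar $\gamma$. Taking similitudes gives $\gamma^2=\nu_v^5$, and base change gives $t(\pi_v)^5=\gamma$. Put $c=\gamma\nu_v^{-2}$, so that $c^2=\nu_v$ and $c^5=\gamma$. By (2) and its analogue for $\rho$,
$$\text{both } x=t(\pi_v)/c \text{ and } x=\rho(\mathrm{Fr}_v)/c \text{ satisfy } x^5=1 \text{ and } x\sim x^{-1}.\tag{3}$$

### Step 3. Viewing $\pi$ on $\mathrm{SO}_6$

The map $(g,a)\mapsto a\Lambda^2g$ identifies $(\mathrm{GL}_4\times\mathrm{GL}_1)/\{(z,z^{-2})\}$ with $\mathrm{GSO}_6$, the connected similitude group of the wedge pairing on $\Lambda^2F^4$. It is surjective on rational and adelic points, since its kernel is $\mathrm{GL}_1$.

As $\pi$ has central character $\nu^2$, the functions $\varphi(g)\nu(a)$ with $\varphi\in\pi$ are cusp forms on $\mathrm{GSO}_6(\mathbb A)$. Their restrictions to $\mathrm{SO}_6(\mathbb A)$ are cusp forms, because the unipotent radicals are the same. They are not all zero, because some $\varphi$ has $\varphi(1)\ne0$. Let $\sigma$ be an irreducible cuspidal representation onto which they project nontrivially.

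For almost all $v$, $\sigma_v$ is then the unramified constituent of the principal series obtained by restricting the inducing character. The cocharacter of $\mathrm{SO}_6$ that scales $e_1\wedge e_2$ by $b$ and $e_3\wedge e_4$ by $b^{-1}$ lifts to $(\mathrm{diag}(b,b,1,1),b^{-1})$, and similarly for the other pairs. Hence, after enlarging $S$,
$$t(\sigma_v)\sim\nu_v^{-1}\Lambda^2t(\pi_v)\qquad(v\notin S).\tag{4}$$

### Step 4. The pole

We claim that
$$L^S(s,\tau\times\sigma)=L^S\bigl(s,r\otimes(1\oplus r)\bigr).\tag{5}$$
At split primes the factors agree by (4). At an inert prime, the eigenvalues of $t(\sigma_v)$ are fifth roots of unity by (3) and (4). By (1), multiplication by any fifth root of unity permutes the eigenvalues of $t(\tau_v)\sim r(\mathrm{Fr}_v)$. So both local factors equal $(1-q_v^{-5s})^{-6}$. This proves (5).

The right side of (5) is the product of the six partial Hecke $L$-functions $L^S_E(s,\lambda\mu)$, where $\mu$ runs through $1$ and the five conjugates of $\lambda$. Since $\lambda^2=1$, exactly one of the characters $\lambda\mu$ is trivial. The $L$-functions of the others are finite and nonzero at $s=1$. Thus (5) has a pole at $s=1$.

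### Step 5. The inert primes

All Satake eigenvalues of $\tau$ and $\sigma$ outside $S$ are roots of unity, so the Proposition applies. Let $v\notin S$ be inert, and let $x$ be either matrix in (3). Then every primitive fifth root of unity is an eigenvalue of $\Lambda^2x$. For $x=\rho(\mathrm{Fr}_v)/c$ this is (1). For $x=t(\pi_v)/c$ it follows from the Proposition, (1) and (4).

By (3), the eigenvalues of $x$ are $a^{\pm1},b^{\pm1}$ with $a^5=b^5=1$. Those of $\Lambda^2x$ are
$$1,\quad 1,\quad (ab)^{\pm1},\quad (a/b)^{\pm1}.$$
The last four must therefore be the four primitive fifth roots of unity. None is $1$, so $a\ne b^{\pm1}$. They are distinct, so $a,b\ne1$. Hence the eigenvalues of $x$ are the four primitive fifth roots of unity.

The two matrices in (3) are therefore conjugate, and $t(\pi_v)\sim\rho(\mathrm{Fr}_v)$ for every $v\notin S$. ∎

## 3. A local lemma

Let $k$ be a $p$-adic field with residue field of order $q$. Let $H=\mathrm{SO}_{2N}(k)$ with $N\ge4$, and let $K=\mathrm{SO}_{2N}(\mathcal O_k)$. Induction and Jacquet modules are normalized.

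For $z\in(\mathbb C^\times)^N$, let $I(z)$ be the principal series induced from the character $(a_i)\mapsto\prod z_i^{\mathrm{val}(a_i)}$ of the diagonal torus. The Weyl group $W$ permutes the $z_i$ and inverts an even number of them.

Let $Q$ be the standard parabolic with Levi factor $M=\mathrm{GL}_2(k)\times\mathrm{SO}_{2N-4}(k)$. Write $W_M$ for the Weyl group of $M$ and $I_M(z)$ for its principal series, so that $I(z)=\mathrm{Ind}_Q^HI_M(z)$. We use three standard facts.

* **(P1)** If $a/b\ne q^{\pm1}$, the unramified principal series $\beta(a,b)$ of $\mathrm{GL}_2(k)$ is irreducible and isomorphic to $\beta(b,a)$ [JL, Theorem 3.3].
* **(P2)** The Jacquet module $I(z)_Q$ has a filtration with quotients $I_M(wz)$, where $w$ runs over the shortest representatives of $W_M\backslash W$. The top quotient, for $w=1$, is given by $f\mapsto f(1)$ [BZ, 2.12; Cas, §6.3].
* **(P3)** $\mathrm{Hom}_M(I_M(y),I_M(z))=0$ unless $y\in W_Mz$ [BZ, 2.9].

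Call a representation *positive* if it carries a nonzero invariant positive semidefinite Hermitian form.

**Lemma.** *Let $|u|=1$ and $u\ne\pm1$. Let*
$$z=(u/q,\ u^{-1}/q,\ z_3,\dots,z_N),$$
*where none of $z_3^{\pm1},\dots,z_N^{\pm1}$ lies on the ray $u\mathbb R_{>0}$. Then $I(z)$ is not positive.*

**Proof.** Suppose that $I(z)$ is positive.

*(a) Reordering.* The Levi subgroup attached to each simple root is isomorphic to $\mathrm{GL}_2\times\mathrm{GL}_1^{N-2}$. By (P1) and induction in stages, the following moves preserve the isomorphism class of a principal series:

* swapping adjacent entries $a,b$, if $a/b\ne q^{\pm1}$;
* replacing the last two entries $(a,b)$ by $(b^{-1},a^{-1})$, if $ab\ne q^{\pm1}$.

Move $u^{-1}/q$ to position $N-1$, apply the second move, and bring the resulting entry $uq$ back to position $2$. Each move is allowed, because none of the numbers $u^{-1}z_j^{\pm1}$ with $j\ge3$ is a positive real. So $I(z)\cong I(y)$, where
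$$y=(u/q,\ uq,\ z_3,\dots,z_{N-1},\ z_N^{-1}).$$

*(b) The form is induced from $M$.* Put $A=I_M(y)$. Its Hermitian dual is $A^*=I_M(\bar y^{-1})$, and the first two entries of $\bar y^{-1}$ are $uq,u/q$. The given form is an $H$-map $I(y)\to\mathrm{Ind}_Q^HA^*$. By Frobenius reciprocity it corresponds to an $M$-map $\phi:I(y)_Q\to A^*$.

If $\mathrm{Hom}_M(I_M(wy),A^*)\ne0$, then by (P3) the first two entries of $wy$ are $uq,u/q$ in some order. Among the $2N$ numbers $y_i^{\pm1}$, only $y_1$ and $y_2$ lie on $u\mathbb R_{>0}$. Hence $w\in W_M$.

By (P2), $\phi$ therefore factors through the quotient $f\mapsto f(1)\in A$. In other words, there is a nonzero $M$-invariant sesquilinear form $B$ on $A$ such that
$$\langle f,f'\rangle=\int_KB\bigl(f(\kappa),f'(\kappa)\bigr)\,d\kappa .$$

Given $\xi\in A$, choose an open subgroup $K'\subset K$ so small that $Q\cap K'$ fixes $\xi$. Let $f$ be the right $K'$-invariant section supported on $QK'$ with $f(1)=\xi$. Then
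$$0\le\langle f,f\rangle=\mathrm{vol}\bigl((Q\cap K)K'\bigr)\,B(\xi,\xi).$$
So $B$ is Hermitian and positive semidefinite.

*(c) A contradiction on $\mathrm{GL}_2$.* As a representation of $\mathrm{GL}_2(k)$, $A$ is a direct sum of copies of $\beta=\beta(u/q,uq)$. By Cauchy–Schwarz, $B$ is nonzero on some copy. Since $\beta$ is irreducible by (P1), it is unitary.

The standard Hecke operator acts on the spherical vector of $\beta$ as a sum of $q+1$ translates. Its eigenvalue thus has absolute value at most $q+1$. But the eigenvalue is $q^{1/2}(u/q+uq)$, and
$$q^{1/2}(q^{-1}+q)-(q+1)=(q^{1/2}-1)(q-q^{-1/2})>0 .$$
This is a contradiction. ∎

## 4. Proof of the Proposition

Put $N=m+n$. Let $P$ be the standard maximal parabolic of $\mathrm{SO}_{2N}$ with Levi factor $\mathrm{GL}_m\times\mathrm{SO}_{2n}$. It is self-associate. Set
$$\mathcal I(s)=\mathrm{Ind}_{P(\mathbb A)}^{\mathrm{SO}_{2N}(\mathbb A)}\bigl(\tau|\det|^s\otimes\sigma\bigr)=\bigotimes_v\mathcal I_v(s).$$
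As usual, we identify these spaces for different $s$ by restriction to a maximal compact subgroup $\mathbf K$, and use $\mathbf K$-finite vectors. Let $\mathcal E(f,s)$ be the Eisenstein series and $\mathcal M(s)$ the standard intertwining operator. We use the following classical facts. None requires $\sigma$ to be generic.

**(E1)** The series $\mathcal E(f,s)$ is meromorphic in $s$, with constant term $f+\mathcal M(s)f$ along $P$. Its poles in $\mathrm{Re}\,s>0$ are simple, and the residues are square-integrable [L2; MW, I.4.11, II.1.7, IV.1.8, IV.1.11].

**(E2)** Let $f=\bigotimes f_v$, where $f_v$ is the normalized spherical vector for $v\notin S$. The Gindikin–Karpelevich formula [L1] gives, for $\mathrm{Re}\,s$ large,
$$\mathcal M(s)f=\frac{L^S(s,\tau\times\sigma)\,L^S(2s,\tau,\Lambda^2)}{L^S(s+1,\tau\times\sigma)\,L^S(2s+1,\tau,\Lambda^2)}\ \bigotimes_{v\in S}\mathcal M_v(s)f_v\otimes\bigotimes_{v\notin S}\tilde f_v .$$
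Here $\tilde f_v$ is the normalized spherical vector of the target, and $L^S(s,\tau,\Lambda^2)=\prod_{v\notin S}\det(1-q_v^{-s}\Lambda^2t(\tau_v))^{-1}$.

**(E3)** Each local operator $\mathcal M_v(s)$ is meromorphic. At every point it either has a pole or is a nonzero operator [Wd, §IV.1; Wl, §10.1]. (For the nonvanishing, take sections compactly supported modulo $P$ in the open Bruhat cell, whose intertwining integral at the identity is a nonzero constant. At archimedean places, pass to $\mathbf K$-finite vectors by continuity and density.)

The Satake eigenvalues have absolute value $1$, so each Euler product in (E2) converges absolutely, and is nonzero, when its argument has real part greater than $1$. The formula therefore holds throughout $\mathrm{Re}\,s>1$. Moreover, the three products with arguments $2s$, $s+1$ and $2s+1$ have finite nonzero limits as $s\to1$.

By (E3), choose $f_v$ for each $v\in S$ so that $\mathcal M_v(s)f_v$ has no zero at $s=1$. Since $L^S(s,\tau\times\sigma)$ is unbounded as $s\to1^+$, so is $\mathcal M(s)f$. By (E1), $\mathcal E(f,s)$ has a pole at $s=1$. Taking residues gives a nonzero map
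$$\mathcal I(1)\longrightarrow L^2\bigl(\mathrm{SO}_{2N}(F)\backslash\mathrm{SO}_{2N}(\mathbb A)\bigr),$$
which is equivariant because the poles are simple.

Now fix any $v\notin S$. Vary $f_v$, keep the other components of $f$ fixed, and pull back the $L^2$ inner product. This shows that $\mathcal I_v(1)$ is positive.

Let $(x_1,\dots,x_m)$ and $(y_1,\dots,y_n)$ be unramified inducing data for $\tau_v$ and $\sigma_v$. Their Satake eigenvalues are the $x_i$ and the $y_j^{\pm1}$ respectively. We may take $x_1=u$ and $x_2=u^{-1}$. The principal series of the Levi factor with these data is unitary, hence semisimple, so it has $\tau_v\otimes\sigma_v$ as a quotient. Thus $\mathcal I_v(1)$ is a quotient of $I(z)$, where $q=q_v$ and
$$z=(u/q,\ u^{-1}/q,\ x_3/q,\dots,x_m/q,\ y_1,\dots,y_n).$$
It follows that $I(z)$ is positive.

By the Lemma, one of the numbers $(x_i/q)^{\pm1}$ with $i\ge3$, or one of the $y_j^{\pm1}$, lies on $u\mathbb R_{>0}$. The first case would give $x_i=u^{\pm1}$, which is impossible because $u$ and $u^{-1}$ are simple eigenvalues. Hence some $y_j^{\pm1}$ equals $u$. This proves the Proposition, and with it the Theorem. ∎
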